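# Uniform asymptotics for the Berry–Shukla average over the Gaussian unitary ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the GUE average of $\prod_j\exp(-z^2/2x_j^2+t/x_j)$, including the multiplicative constant and with an explicit error bound. The parameter $Nz^2$ may tend to infinity arbitrarily slowly, there is no upper bound on $z$, and $t$ may be large enough to deform the equilibrium measure. For $z=o(N)$ we cover all real $t$ with $|t|\le(6-\eta)(2N)^{1/6}z^{4/3}$. This extends and corrects a theorem of Mezzadri and Mo.

## 1. Introduction

Let $x_1,\dots,x_N$ have density proportional to $\prod_je^{-x_j^2/2}\prod_{i<j}(x_i-x_j)^2$. For $z>0$ and $t\in\mathbb R$, Berry and Shukla [BS] introduced the average
$$E_N(z,t)=\mathbb E\prod_{j=1}^N\exp\Big(-\frac{z^2}{2x_j^2}+\frac t{x_j}\Big)=\sum_{m\ge0}E_{N,2m}(z)\,t^{2m}.$$
It is the normalized partition function of the potential $V(x)=\frac{x^2}2+\frac{z^2}{2x^2}-\frac tx$.

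### Previous results

Mezzadri and Mo [MM] state that, for $c_1N^{-1/2}<z<c_2N^{1/4}$,
$$E_N(z,t)\sim B_N\exp\Big(\frac{z^2}4-\frac9{2^{10/3}}\big(N^{2/3}z^{4/3}-1\big)+\frac{t^2N^{1/3}}{2^{5/3}z^{4/3}}\Big),\tag{1.1}$$
where $B_N=E_N(N^{-1/2},0)$ is not evaluated. They deduce asymptotics of $E_{N,2m}$ for fixed $m$. Brightmore, Mezzadri and Mo [BMM] treat bounded $Nz^2$ and $\sqrt N\,t$ in terms of Painlevé III.

At $t=0$ the average factors into two Hankel determinants with weights $x^\alpha e^{-x-z^2/4x}$, $\alpha=\pm\frac12$.

* For $\alpha>0$, Xu, Dai and Zhao [XDZ] prove a Painlevé III approximation that is uniform for bounded $z$.
* For fixed $z$, Min and Wu [MW] give a large-$N$ expansion whose constant term contains an undetermined periodic function of $\alpha$.
* Min, Lyu and Chen [MLC] expand the double scaling limit of $E_N(z,0)$ for large $Nz^2$, relying on a Coulomb fluid computation. They find a factor $(Nz^2/4)^{-1/36}$ and propose the constant term $\frac1{12}\log2+3\zeta'(-1)$.

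For a *fixed* regular potential with several cuts, asymptotics including the constant are known [BG, CGM, CFWW]. That scaling corresponds to $z\asymp N$. Those results do not cover $z/N\to0$, where the gap closes onto the pole, or $z/N\to\infty$, where the rescaled cuts shrink to points.

### New results

Put
$$s=(Nz^2/4)^{1/3},\qquad a=\frac s{\sqrt N},\qquad v=\frac t{6as},\qquad \varepsilon=\frac{s^2}{N^2}=\Big(\frac z{2N}\Big)^{4/3}.$$

**Theorem 1.** Fix $0<v_0<\sqrt8$. There are $s_0,\varepsilon_0>0$ and a real-analytic function on $[-v_0,v_0]\times[0,\varepsilon_0]$, even in $v$,
$$f(v,\varepsilon)=-\tfrac94+\tfrac92v^2+\tfrac34v^4-\tfrac38(1-v^2+v^4)\,\varepsilon+O(\varepsilon^2),$$
such that, uniformly for $s\ge s_0$, $\varepsilon\le\varepsilon_0$ and $|v|\le v_0$,
$$E_N(z,t)=e^{\zeta'(-1)}\Big(\frac2{3s}\Big)^{1/12}(1+v^2)^{-1/8}\exp\Big(\frac{z^2}4+s^2f(v,\varepsilon)\Big)\Big(1+O\Big(\frac1s+\frac sN\Big)\Big).$$

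The displayed terms of $f$ suffice when $z=o(N^{1/2})$. The first three give
$$s^2f(v,0)=-\frac{9N^{2/3}z^{4/3}}{2^{10/3}}+\frac{t^2N^{1/3}}{2^{5/3}z^{4/3}}+\frac{t^4}{108z^4}.$$
Hence **(1.1) is incorrect even for fixed $z$ and $t$**, whatever the value of $B_N$: it lacks the factor $z^{-1/18}e^{t^4/108z^4}$. The constant term in [MLC] should be $\zeta'(-1)+\frac1{12}\log\frac23$.

The threshold $|v|=\sqrt8$ is $|t|=6(2N)^{1/6}z^{4/3}$. At this value the limiting density found in §6.3 acquires a zero inside its support. We do not treat that transition or what lies beyond it.

Theorem 1 follows from a formula valid for all $z$. A **curve** is a pair of real polynomials
$$h=x^2+h_1x+\ell^2=(x-\omega)(x-\bar\omega),\qquad R=\prod_{i=1}^4(x-e_i)=x^4+r_3x^3+r_2x^2+r_1x+r_0,$$
with $\operatorname{Im}\omega>0$, $\ell=|\omega|$, $e_1<e_2<0<e_3<e_4$ and $r_2<0$, that satisfies the following condition. Let $J_-=[e_1,e_2]$, $J_+=[e_3,e_4]$ and $J=J_-\cup J_+$, and let $\sigma=\sqrt R\sim x^2$ be cut along $J$. Put
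$$y=h\sigma/x^3,\qquad W_0=(V'-y)/2 .$$
We require, for some $(z,t)$, that $W_0$ be regular at $0$ and that $W_0\sim N/x$ at infinity.

Then $W_0(x)=\int\frac{d\mu(u)}{x-u}$, where $d\mu=|y|\,dx/2\pi$ on $J$ has mass $N$. Define $n_\pm=\mu(J_\pm)$ and
$$\mathcal F=\iint\log|x-u|\,d\mu\,d\mu-\int V\,d\mu,\qquad \mathcal A=\int_{e_3}^{e_4}\frac{dx}{|\sigma|},\qquad \mathcal B=\int_{e_2}^{e_3}\frac{dx}{|\sigma|},$$
$$\Pi=\prod_{i<j}|e_i-e_j|^{-1/6}\prod_i\Big|\frac{h(e_i)}{e_i^3}\Big|^{-1/24},\qquad \Theta=\sum_{j\in\mathbb Z}e^{-\pi j^2\mathcal A/\mathcal B}\cos(2\pi jn_+).$$
The equilibrium measure of $V$ is the maximizer of the functional $\mathcal F$ among positive measures of mass $N$. For the GUE the maximum is $\mathcal F_0=\frac{N^2}2\log N-\frac34N^2$.

For $0<\delta\le1$ we call a curve

* **$\delta$-admissible** if $h_1^2\le(4-\delta)\ell^2$ and $-r_2\ge\delta(N+\ell^2)$;
* **$\delta$-regular** if, in addition, $|e_2|,e_3\le\ell/\delta$ and $|J_\pm|\ge\delta\sqrt N$.

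Neither condition restricts $\ell/\sqrt N$, so both degenerations mentioned above are allowed.

**Theorem 2.** (a) Suppose the equilibrium measure of $V$ comes from a $\delta$-regular curve, and $M:=\min(\ell\sqrt N,N)\ge M_0(\delta)$. Then
$$E_N(z,t)=2^{2/3}e^{\zeta'(-1)}N^{1/12}\sqrt{\pi/\mathcal B}\;\Pi\,\Theta\,e^{\mathcal F-\mathcal F_0}\big(1+O(1/M)\big),\tag{1.2}$$
with an implied constant depending only on $\delta$.

(b) There are absolute constants $c,\delta>0$ with the following property. For every $N$, every $z>0$ and $|t|\le c\min(N^{1/6}z^{4/3},Nz^{1/2})$, the equilibrium measure comes from a $\delta$-regular curve, and $M\asymp\min(s,N)$.

Formula (1.2) has the same form as the fixed-potential formula of [CGM]. What is new is its uniform validity through both degenerations.

**Corollary 3.** Define $\rho\in(0,1)$ by $z/2N=\rho^{3/2}/(1-\rho^2)$. Uniformly as $\min(s,N)\to\infty$,
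$$E_N(z,0)=\frac{e^{\zeta'(-1)}\,2^{1/12}\,(1+(-1)^N\rho)^{1/4}}{\big(N\rho(3+\rho^2)\big)^{1/12}(1-\rho^2)^{N^2/4}}\exp\Big(\frac{z^2}4-\frac{N^2\rho^2(5-3\rho^2)}{2(1-\rho^2)^2}+O\Big(\frac1s+\frac1N\Big)\Big).$$

As a check, $E_2(z,0)=(1+z)e^{-2z}$. At $\rho=\frac12$ its logarithm is $-2.7115$, and the formula gives $-2.7057$.

**Corollary 4.** Let $s\to\infty$ and $z=o(N)$.

(a) For fixed $m$, $E_{N,2m}(z)\sim E_N(z,0)/\big(m!\,(8a^2)^m\big)$.

(b) Let $m\to\infty$ with $\limsup m/s^2<132$. Define $v>0$ by $s^2v\,\partial_vf(v,\varepsilon)=2m$, and put $t=6asv$. Then
$$E_{N,2m}(z)\sim\frac{E_N(z,t)}{t^{2m}}\Big(\frac{3+v^2}{2\pi m(3+2v^2)}\Big)^{1/2}.$$

**Method.** As in [BDE, BG], we fix the number of positive eigenvalues, use loop equations, deform to two decoupled Gaussian wells, and sum. The uniformity comes from two observations. First, the conditioned ensemble satisfies a concentration bound independent of the weight. Second, because $V$ has a pole and $\omega$ is not real, the loop equations can be solved inside a sector that avoids the real axis. No analysis at the edges is needed.

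## 2. Curves

Put $b=\sqrt{N+\ell^2}$, $L=\ell b$ and $\Sigma_\kappa=\{x\ne0:|\operatorname{Im}x|\ge\kappa|x|\}$. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\delta$ and on a fixed small $\kappa=\kappa(\delta)$. In all variations $N$ is fixed.

The function $U(x)=2\int\log|x-u|\,d\mu(u)-V(x)$ satisfies $U'=-\operatorname{Re}y$ on $\mathbb R\setminus\{0\}$. It therefore equals a constant $U_\pm$ on $J_\pm$. The sign of $y$ shows that $U<U_\pm$ on $\mathbb R_\pm\setminus J_\pm$. By the Euler–Lagrange conditions, $\mu$ is the equilibrium measure exactly when $U_+=U_-$.

Put $\beta=r_1/2r_0$. Expanding $y$ at $\infty$ and at $0$ turns the defining conditions into
$$r_3=-2h_1,\qquad r_2=3h_1^2-2\ell^2-4N,\tag{2.1}$$
$$-r_2\ell^2/r_0=2+2h_1\beta-\ell^2\beta^2,\qquad z^2=\ell^2\sqrt{r_0},\qquad t=-\sqrt{r_0}\,(h_1+\ell^2\beta).\tag{2.2}$$
So the curves form a three-dimensional manifold with coordinates $(\ell,h_1,\beta)$.

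For a tangent vector, denoted by a dot, put $q=\dot hR+\frac12h\dot R$. Then
$$\dot y=\frac q{x^3\sigma},\qquad \dot n_\pm=-\frac1{2\pi}\int_{J_\pm}\frac{q\,dx}{|x^3\sigma|},\qquad \dot{\mathcal F}=(U_+-U_-)\dot n_+-\int\dot V\,d\mu.\tag{2.3}$$
Since $\dot y=O(x^{-2})$ at infinity, $\deg q\le3$. Since $h$ and $R$ are coprime, $q=0$ only for the zero vector.

If $\dot z=\dot t=0$, then $q$ is a multiple of $x^3$. Hence $(z,t,n_+)$ are also local coordinates, and
$$\partial/\partial n_+\quad\text{corresponds to}\quad q=-2\pi x^3/\mathcal A.\tag{2.4}$$

**Lemma 5.** For a $\delta$-admissible curve,
$$|\beta|\lesssim\frac1\ell,\quad |t|\lesssim\frac{z^2}\ell,\quad \min_i|e_i|\asymp\ell,\quad \max_i|e_i|\lesssim b,\quad n_\pm\gtrsim|J_\pm|^2,\quad \mathcal A\gtrsim\frac\ell{\sqrt{r_0}}.$$
On $\Sigma_\kappa$ we have $|\sigma(x)|\gtrsim b(\ell+|x|)$ and $|\sigma(x)|\gtrsim\sqrt{r_0}\,(1+|x|/\ell)^{1/2}$.

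*Proof.* The left side of the first identity in (2.2) is positive, and $|h_1|<2\ell$. Thus $\ell|\beta|\lesssim1$. This gives the bound on $t$, and also $r_0\gtrsim|r_2|\ell^2\gtrsim L^2$.

Consequently $R(\ell u)/r_0$ has constant term $1$ and bounded coefficients, so $|e_i|\gtrsim\ell$. If all $|e_i|/\ell$ were large, then $\ell\beta$ and $r_2\ell^2/r_0$ would be small, contradicting (2.2). Also $\sum e_i^2=r_3^2-2r_2\lesssim b^2$.

Since $h\gtrsim x^2$ on $\mathbb R$, the density on $J_+$ is $\gtrsim\sqrt{(x-e_3)(e_4-x)}$, and similarly on $J_-$. This gives the bound on $n_\pm$.

On $\Sigma_\kappa$ we have $|R(x)|\asymp\prod(|x|+|e_i|)$. This product is at least $r_0+|r_2||x|^2$, and at least $r_0(1+|x|/\min|e_i|)$. The bounds on $\sigma$ follow.

Finally, contour deformation gives
$$-\int_{\mathbb R}\frac{d\eta}{\sigma(i\eta)}=2\int_{J_\pm}\frac{dx}{|\sigma|}=2\mathcal A.\tag{2.5}$$
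The number $-\sigma(i\eta)=\prod_{j\le2}(|e_j|+i\eta)^{1/2}\prod_{j\ge3}(e_j-i\eta)^{1/2}$ has positive real part. The range $|\eta|\le c\ell$ contributes $\gtrsim\ell/\sqrt{r_0}$ to the real part of (2.5). ∎

**Lemma 6.** Every $\delta$-admissible curve is the start of a smooth path of $\delta$-admissible curves along which $\ell$ increases to $\infty$ while $h_1$ and $n_\pm$ stay constant. On this path,
$$|\ell\,\partial_\ell z^2|\lesssim z^2,\qquad |\ell\,\partial_\ell t|\lesssim z^2/\ell.$$

*Proof.* If $\dot n_\pm=0$, then by (2.3) $q$ has a zero in each of $J_\pm$. For the vector $\partial_\beta$, the polynomial $q$ is $h$ times a nonzero polynomial of degree at most one. So $\partial_\beta n_+\ne0$, and the path exists locally.

Admissibility is preserved, by (2.1). For bounded $\ell$, Lemma 5 keeps the $e_i$ bounded and away from $0$. The fixed positive masses keep the intervals from collapsing. So the path continues for all $\ell$.

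Let the dot denote $\ell\,\partial_\ell$ along the path. The real polynomial $q$ has degree at most three and two real zeros, so all its zeros are real. For real $u$ and $|x|\le\ell$ we have $|x-u|\lesssim|\omega-u|$. Hence
$$|q(x)|\lesssim|q(\omega)|=2\ell^2|R(\omega)|\lesssim\ell^2r_0\qquad(|x|\le\ell).$$
Thus $q/\sigma=-2z\dot z+\dot t\,x+\cdots$ is $O(z^2)$ on $|x|\le c\ell$. Cauchy's estimate finishes the proof. ∎

## 3. Concentration

For $0\le k\le N$ let
$$Z_k=\frac1{k!\,(N-k)!}\int_{\mathbb R_+^k\times\mathbb R_-^{N-k}}\prod_{i<j}(x_i-x_j)^2\prod_je^{-V(x_j)}\,dx_j,$$
and let $\mathbb E_k$ be the corresponding expectation. With $\mathcal Z_n=(2\pi)^{n/2}\prod_{j<n}j!$, we have $E_N=\mathcal Z_N^{-1}\sum_kZ_k$. Put $S(x)=\sum_j(x-x_j)^{-1}$.

Concentration for unconditioned orthogonal polynomial ensembles is studied in [BD]. We need a conditioned version with absolute constants.

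**Lemma 7.** The sequence $(Z_k)$ is log-concave. For $p\ge1$ and nonreal $x$,
$$\mathbb E_k|S(x)-\mathbb E_kS(x)|^p\le C_p|\operatorname{Im}x|^{-p},$$
where $C_p$ depends only on $p$.

*Proof.* Given a weight, let $\Gamma_\pm$ be the Gram matrices of $1,u,\dots,u^{N-1}$ on $\mathbb R_\pm$. Andréief's identity gives
$$\sum_kZ_k\xi^k=\det(\xi\Gamma_++\Gamma_-)=\det\Gamma_-\prod_j(1+\xi o_j),$$
where $o_j>0$ are the eigenvalues of $\Gamma_-^{-1}\Gamma_+$. Newton's inequalities give log-concavity. The identity also shows that the number $N_+$ of positive points in the unconditioned ensemble is distributed as a sum of independent Bernoulli variables with odds $o_j$.

The largest atom of such a sum is $\asymp(1+\operatorname{Var}N_+)^{-1/2}$, with absolute constants. The lower bound follows from Chebyshev's inequality. The upper bound follows from Fourier inversion and $|\mathbb Ee^{i\theta N_+}|\le e^{-(1-\cos\theta)\operatorname{Var}N_+}$.

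Multiplying the weight by a constant on $\mathbb R_+$ does not change $\mathbb E_k$. By log-concavity we can choose this constant so that $k$ is a mode of $N_+$.

Let $\varphi(u)$ be the real or imaginary part of $|\operatorname{Im}x|/(x-u)$, so that $|\varphi|\le1$, and let $X=\sum\varphi(x_j)$. Let $\mathbb P^\lambda$ be the unconditioned ensemble with the weight further multiplied by $e^{\lambda\varphi}$. It is determinantal, and its kernel is the orthogonal projection $P$ onto polynomials of degree less than $N$.

The operator $(1-P)\varphi P$ has norm at most $1$. It annihilates the polynomials of degree less than $N$ that are divisible by $(u-x)(u-\bar x)$, so its rank is at most $2$. Therefore
$$\operatorname{Var}^\lambda X=\|(1-P)\varphi P\|_{HS}^2\le2 .$$
Integrating twice in $\lambda$ gives $\mathbb E^0e^{\pm(X-\mathbb E^0X)}\le e$.

By the min–max principle, passing from $\lambda=0$ to $\lambda=\pm1$ changes each ordered $o_j$ by a factor of at most $e^2$. The same then holds for $\operatorname{Var}N_+=\sum o_j/(1+o_j)^2$. Since $k$ is a mode for $\lambda=0$,
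$$\mathbb E_ke^{\pm(X-\mathbb E^0X)}=\mathbb E^0e^{\pm(X-\mathbb E^0X)}\,\frac{\mathbb P^{\pm1}(N_+=k)}{\mathbb P^0(N_+=k)}\le C.$$
The moment bounds follow. ∎

## 4. A fixed number of positive eigenvalues

The asymptotics of Barnes' $G$-function give
$$\gamma(n):=\mathcal Z_n\,n^{1/12-n^2/2}e^{3n^2/4}=(2\pi)^ne^{\zeta'(-1)}\big(1+O(n^{-2})\big).\tag{4.1}$$
Put $\mathcal G=\log(\mathcal A^{-1/2}\Pi)$.

**Proposition 8.** For a $\delta$-admissible curve with $n_\pm$ positive integers and $L\ge L_0(\delta)$,
$$Z_{n_+}=2^{2/3}\pi^{1/2}\,\gamma(n_+)\gamma(n_-)\,e^{\mathcal F+\mathcal G}\big(1+O(1/L)\big).$$

Let $\mathcal P=\operatorname{span}(x^{-1},x^{-2},x^{-3})$, and write $\equiv$ for equality modulo $\mathcal P$. Let $\|\cdot\|$ be the supremum norm on $\Sigma_\kappa$.

Call $G$ *balanced* if $\int_{i\mathbb R}G\,dx=0$. The Stieltjes transform of a complex measure with zero mass on each half-line is balanced. A function that is analytic off $J$ and $O(x^{-2})$ at infinity is balanced exactly when its integrals around $J_+$ and $J_-$ vanish.

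**Lemma 9.** Consider a $\delta$-admissible curve and let $\kappa\le\sqrt\delta/4$. Let $F,G$ be analytic off $\mathbb R$, with $G$ balanced, $yG\equiv F$ and $\alpha=\|x^2F\|<\infty$. Then $\|xG\|\lesssim\alpha/L$. Moreover, the quadratic polynomial $x^3(yG-F)$ is $O(\alpha\ell)$ on $|x|\le\ell$.

*Proof.* Write this polynomial as $p+\lambda h$ with $\deg p\le1$. Then
$$G=G_1+\frac\lambda\sigma,\qquad G_1=\frac{x^3F+p}{h\sigma}.\tag{4.2}$$
Analyticity forces $p=-x^3F$ at $\omega$ and $\bar\omega$, so $|p(x)|\lesssim\alpha(\ell+|x|)$. It follows that $|\sigma G_1|\lesssim\alpha/(\ell+|x|)$ on $\Sigma_\kappa$. On discs of radius $c\ell$ about $\omega$ and $\bar\omega$, this bound comes from the maximum principle.

Lemma 5 now gives $\int_{i\mathbb R}|G_1||dx|\lesssim\alpha/\sqrt{r_0}$. Since $G$ is balanced, (2.5) yields $|\lambda|\lesssim\alpha/(\mathcal A\sqrt{r_0})\lesssim\alpha/\ell$. This proves the second claim. It also gives $|xG|\lesssim\alpha|x|/(\ell|\sigma|)\lesssim\alpha/L$. ∎

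*Proof of Proposition 8.* We work along the path of Lemma 6, on which $L$ increases. The dot denotes $\ell\,\partial_\ell$. With $k=n_+$, put
$$W=\mathbb E_kS,\qquad \tilde S=S-W,\qquad D=W-W_0,$$
$$W_2(x,x')=\mathbb E_k\tilde S(x)\tilde S(x'),\qquad W_3(x,x')=\mathbb E_k\tilde S(x)^2\tilde S(x').$$
Both $D$ and $W_2(\cdot,x')$ are balanced.

Integration by parts has no boundary terms, since $e^{-V}$ vanishes to infinite order at $0$ and $\infty$. It gives
$$\mathbb E_k\Big[\Phi\cdot\Big(S(x)^2-V'(x)S(x)+\sum_j\frac{V'(x)-V'(x_j)}{x-x_j}\Big)+\sum_j\frac{\partial_j\Phi}{x-x_j}\Big]=0 .$$
The inner sum lies in $N+\mathcal P$. So does the rational function $V'W_0-W_0^2=(V'^2-y^2)/4$. Put $T[G]=\partial_{x'}\frac{G(x)-G(x')}{x-x'}$. Taking $\Phi=1$ and $\Phi=\tilde S(x')$, we obtain the following identities in the variable $x$:
$$yD\equiv D^2+W_2(x,x),\tag{4.3}$$
$$yW_2\equiv T[W]+2DW_2+W_3.\tag{4.4}$$

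**Step 1: the mean.** Lemmas 7 and 9 and (4.3) give
$$\|xD\|\le C(\|xD\|^2+1)/L.$$
This excludes $\|xD\|=1$ once $L>2C$. Trivially $\|xD\|\le2N/\kappa$, so the same inequality gives $\|xD\|<1$ for large $\ell$. The norm is continuous in $\ell$, because the underlying measures are continuous in total variation. Hence $\|xD\|<1$ on the whole path, and so
$$\|xD\|\lesssim1/L.$$
The same holds on $\Sigma_{\kappa/2}$.

**Step 2: the covariance.** Let $\langle\cdot\rangle_\pm$ denote the average over $u\in J_\pm$ with respect to $du/(\mathcal A|\sigma(u)|)$. Define
$$B(x,x')=\frac{c_*(x')-T[\sigma](x,x')}{2\sigma(x)},\qquad c_*(x')=\partial_{x'}\Big[\sigma(x')\Big\langle\frac1{x'-u}\Big\rangle_\pm\Big].$$
As a function of $x$, $B$ is analytic off $J$ and $O(x^{-2})$ at infinity. The choice of $c_*$ makes its integral around $J_\pm$ vanish. The two integrals sum to zero, so both signs give the same $c_*$, and $B$ is balanced.

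The terms containing $\sigma(x)$ cancel in $yB-T[W_0]$. This difference is therefore rational in $x$. It vanishes at infinity, and its only pole is at $0$, of order at most three. So $yB\equiv T[W_0]$.

Since $T[D]\equiv x^{-1}T[xD]$, equation (4.4) becomes
$$y(W_2-B)\equiv x^{-1}T[xD]+2DW_2+W_3 .$$
For $x,x'\in\Sigma_\kappa$, each term on the right is $O(|x|^{-2}|x'|^{-1})$. For the last two terms this follows from Lemma 7 and Step 1. For the first, the difference quotient of $xD$ is $O(1/|x|)$ for $x'\in\Sigma_{\kappa/2}$, by Step 1 and the maximum principle, and we then apply Cauchy's estimate in $x'$. Lemma 9 gives
$$|W_2(x,x')-B(x,x')|\lesssim\frac1{L|x||x'|}.$$

**Step 3: the correction to the mean.** The function
$$B(x,x)=-\frac{\sigma''}{4\sigma}+\frac{c_*}{2\sigma}\tag{4.5}$$
is analytic off $J$ and $O(x^{-2})$ at infinity. Use (4.2) with $F=B(x,x)$, choosing $p$ to cancel the poles at $\omega,\bar\omega$ and $\lambda$ to make the result balanced. This defines a balanced function $W_1$, analytic off $J$ and $O(x^{-2})$ at infinity, with $yW_1\equiv B(x,x)$.

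By (4.3) and Steps 1 and 2, $G=D-W_1$ satisfies $yG\equiv F$, where
$$F=D^2+W_2(x,x)-B(x,x),\qquad \|x^2F\|\lesssim1/L.$$
All negative moments of the $x_j$ are finite. So, as $x\to0$ along $i\mathbb R$, $F$ stays bounded and $G$ has a Taylor expansion. Thus
$$x^3(yG-F)=-z^2G(0)+\big(tG(0)-z^2G'(0)\big)x+O(x^2).$$
Lemmas 9 and 5 give $|z^2G(0)|\lesssim\ell/L$ and $|z^2G'(0)|\lesssim1/L$.

Put $\mathcal L[G]=z\dot z\,G'(0)-\dot t\,G(0)$. Then $\mathcal L[W]=\dot Z_k/Z_k$, and $\mathcal L[W_0]=\dot{\mathcal F}$ by (2.3). Lemma 6 now yields
$$\dot Z_k/Z_k=\dot{\mathcal F}+\mathcal L[W_1]+O(1/L).\tag{4.6}$$

**Step 4: $\mathcal L[W_1]=\dot{\mathcal G}$.** This is the analogue of Akemann's genus one formula [A], and we give a proof. By the residue theorem, $\mathcal L[W_1]=-\frac1{2\pi i}\oint_J\dot VW_1\,dx$.

Since $\dot n_\pm=0$, the function $\dot y$ has a single-valued primitive $\phi$ near each $J_\pm$ that vanishes at both endpoints. It changes sign across the cut, so $\psi=\phi/y$ is analytic in a neighbourhood of $J$.

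Up to a constant near each cut, $\dot V-\phi$ equals $2\int_\infty^x\dot W_0$, which is analytic off $J$ and vanishes at infinity. Since $W_1$ is balanced, we may therefore replace $\dot V$ by $\phi$ in the integral. This gives
$$\mathcal L[W_1]=-\sum_i\operatorname*{Res}_{x=e_i}\psi(x)B(x,x).$$

Put $u=x-e_i$ and write $y=\sqrt u\,(y_i+O(u))$. Then
$$\psi=-\dot e_i+\frac23\frac{\dot y_i}{y_i}u+O(u^2).$$
In (4.5), use the average over the interval that does not contain $e_i$. The term $c_*/2\sigma$ then has a simple pole at $e_i$, with residue $-\frac12\partial_{e_i}\log\mathcal A$ by (2.5). Therefore
$$B(x,x)=\frac1{16u^2}-\frac1u\Big(\frac18\sum_{j\ne i}\frac1{e_i-e_j}+\frac12\partial_{e_i}\log\mathcal A\Big)+O(1).$$
So $\mathcal L[W_1]$ is the derivative of
$$-\tfrac1{24}\sum_i\log|y_i|-\tfrac18\sum_{i<j}\log|e_i-e_j|-\tfrac12\log\mathcal A.$$
This expression equals $\mathcal G$, because $|y_i|=|h(e_i)/e_i^3|\prod_{j\ne i}|e_i-e_j|^{1/2}$.

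**Step 5: the limit $\ell\to\infty$.** Here $N$, $n_\pm$ and $h_1$ are fixed. Lemma 5 gives $|J_\pm|=O(1)$. By (2.1), $e_1,e_2\sim-\ell$ and $e_3,e_4\sim\ell$. By (2.2), $z\sim\ell^2$ and $t=o(\ell^3)$.

It follows that eventually $V''\ge\frac12$ on each half-line. The minima of $V$ satisfy $x_\pm\sim\pm\ell$, and $V(x_\pm+u)-V(x_\pm)\to2u^2$. Put
$$I=2n_+n_-\log(2\ell)-\sum_\pm\big(n_\pm V(x_\pm)+n_\pm^2\log2\big).$$
Dominated convergence gives $Z_k\sim e^I\mathcal Z_{n_+}\mathcal Z_{n_-}$.

The density of $\mu$ on $J_+$ is $(\frac2\pi+o(1))\sqrt{(x-e_3)(e_4-x)}$, so $|J_+|\to2\sqrt{n_+}$. Since $U'=0$ on $J_+$,
$$\int_{J_+}V'\,d\mu=2\iint_{J_+\times J_-}\frac{d\mu(x)\,d\mu(u)}{x-u}\to0.$$
So the midpoint of $J_+$ is $x_++o(1)$. The same argument applies to $J_-$. The energy of the semicircle law then gives
$$\mathcal F=I+\sum_\pm\Big(\tfrac12n_\pm^2\log n_\pm-\tfrac34n_\pm^2\Big)+o(1).$$
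Furthermore,
$$\mathcal A\sim\frac\pi{2\ell},\qquad \Big|\frac{h(e_i)}{e_i^3}\Big|\sim\frac2\ell,\qquad \prod_{i<j}|e_i-e_j|\sim64\,\ell^4\sqrt{n_+n_-}.$$
Thus $e^{\mathcal G}\to2^{-2/3}\pi^{-1/2}(n_+n_-)^{-1/12}$, and
$$Z_ke^{-\mathcal F-\mathcal G}\to2^{2/3}\pi^{1/2}\gamma(n_+)\gamma(n_-).$$
Now integrate (4.6) along the path. Since $L/\ell$ is increasing, the total error is $\lesssim\int_{\ell_0}^\infty\frac{d\ell}{\ell L}\le1/L(\ell_0)$. ∎

## 5. Proof of Theorem 2(a)

Put $d=\min(\ell,\sqrt N)$, so that $M=d\sqrt N\le L$. For a $\delta$-regular curve, Lemma 5 gives
$$|e_2|,e_3\asymp\ell,\qquad |e_1|,e_4\asymp b,\qquad r_0\asymp L^2,\qquad n_\pm\gtrsim N,\qquad \mathcal A,\mathcal B\gtrsim1/b.$$
For the bound on $\mathcal B$, integrate over $|x|\le c\ell$.

The *marked points* $0,\omega,\bar\omega,e_1,\dots,e_4$ are at mutual distances $\gtrsim d$. Hence the curves whose marked points lie within $cd$ of these form a compact set of $\delta/2$-regular curves.

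We have $q(e_i)=-\frac12h(e_i)R'(e_i)\dot e_i$ and $q(\omega)=-h'(\omega)R(\omega)\dot\omega$. Also $h(e_i)\gtrsim e_i^2$, $|R'(e_i)|\gtrsim|e_i|b\sqrt N$ and $|h'(\omega)R(\omega)|\gtrsim\ell^3b^2$. Therefore
$$|q(x)|\le\eta|x|^3\ \text{ at the marked points}\quad\Longrightarrow\quad|\dot e_i|,\,|\dot\omega|\lesssim\frac{\eta\,d}{bM}.\tag{5.1}$$

**Varying the filling.** Let $\nu$ be the value of $n_+$ for the equilibrium curve. For this curve put
$$\tau=\mathcal B/\mathcal A,\qquad w=\max(1,\tau^{-1/2}),\qquad \Lambda=\mathcal AbM.$$
Since $\mathcal Ab\gtrsim1$ and $\mathcal Bb\gtrsim1$, we have $\Lambda\gtrsim wM$.

Now vary $n_+=k$ through real values, with $(z,t)$ fixed. Recall that
$$\mathcal A=\int_0^\pi\frac{d\theta}{\sqrt{(x_\theta-e_1)(x_\theta-e_2)}},\qquad x_\theta=\frac{e_3+e_4}2+\frac{e_4-e_3}2\cos\theta.$$
So $\log\mathcal A$ and $\mathcal G$ are $O(1/d)$-Lipschitz in the marked points. By (2.4) and (5.1), the curve exists and is $\delta/2$-regular throughout a window $|k-\nu|\le c_1\Lambda$. In this window $|\mathcal G'(k)|\lesssim1/\Lambda$.

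By (2.3), $\mathcal F'(k)=U_+-U_-$, which vanishes at $\nu$. Moreover
$$\mathcal F''(k)=-\int_{e_2}^{e_3}\partial_ky\,dx=-2\pi\tau(k).$$
In terms of the complete elliptic integral $K$,
$$\tau=\frac{K(1-\mathsf m)}{K(\mathsf m)},\qquad \frac{\mathsf m}{1-\mathsf m}=\frac{(e_4-e_3)(e_2-e_1)}{(e_4-e_1)(e_3-e_2)}.$$
Legendre's relation gives $d\tau/d\log\frac{\mathsf m}{1-\mathsf m}=-\pi/(4K(\mathsf m)^2)$. This is $O(\min(1,\tau^2))$, since $K\ge\pi/2$. Hence $\tau(k)\asymp\tau$ and $|\mathcal F'''|\lesssim1/(w^2\Lambda)$ in the window.

**Summation.** For integers $k=\nu+j$ in the window, Proposition 8 and (4.1) give
$$Z_k=Z_*e^{-\pi\tau j^2+\epsilon_j},\qquad Z_*=2^{2/3}\pi^{1/2}(2\pi)^Ne^{2\zeta'(-1)+\mathcal F(\nu)+\mathcal G(\nu)},$$
where
$$|\epsilon_j|\lesssim\frac1M+\frac{|j|+|j|^3/w^2}\Lambda\lesssim\frac{1+|j/w|^3}M.$$
If $c_1$ is small enough, the middle expression also shows that $|\epsilon_j|\le C+j^2/w^2$.

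Let $k_0=\nu+j_0$ be an integer nearest to $\nu$. Then
$$\pi\tau(j^2-j_0^2)\ge3j^2/w^2-1,\qquad \sum_je^{-\pi\tau(j^2-j_0^2)}\gtrsim w.$$
Dropping $\epsilon_j$ inside the window therefore causes a relative error
$$\lesssim\frac1{wM}\sum_j\big(1+|j/w|^3\big)e^{-2j^2/w^2}\lesssim\frac1M.$$

At the two extreme integers of the window, $|k-k_0|\gtrsim wM$ and $Z_k/Z_{k_0}\le e^{-(k-k_0)^2/w^2}$, provided $M$ is large. By log-concavity, $Z_k/Z_{k_0}\le e^{-cM|k-k_0|/w}$ beyond them. These terms, like the tails of the Gaussian sum, contribute a relative error $O(e^{-cM^2})$.

Poisson summation now gives
$$\sum_kZ_k=Z_*\sum_{k\in\mathbb Z}e^{-\pi\tau(k-\nu)^2}\big(1+O(1/M)\big)=Z_*\,\tau^{-1/2}\,\Theta\,\big(1+O(1/M)\big).$$
Dividing by $\mathcal Z_N=\gamma(N)N^{-1/12}e^{\mathcal F_0}$ gives (1.2). ∎

## 6. The equilibrium curves

### 6.1. Proof of Theorem 2(b)

Let $\rho$ be as in Corollary 3, and put $\chi=2N/(1-\rho^2)$. By (2.1) and (2.2),
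$$h=x^2+\rho^2\chi,\qquad R=x^4-2\chi x^2+\rho^2\chi^2\tag{6.1}$$
is a curve with parameters $(z,0)$. By symmetry it is the equilibrium curve, which was found in [MM].

It is $1$-regular, since $e_3^2=\chi(1-\sqrt{1-\rho^2})\le\ell^2$ and $|J_\pm|^2=4N/(1+\rho)$. Also $\ell^2=z\sqrt\rho$ and $\rho\asymp\min(1,(z/N)^{2/3})$. Thus
$$M\asymp\min(s,N),\qquad \ell M\asymp\min(N^{1/6}z^{4/3},Nz^{1/2}).$$

Since $\partial_k(U_+-U_-)=-2\pi\tau\ne0$, the equilibrium curve can be continued in $t$ with $z$ fixed. Along this family $\partial_ty=x^{-2}+O(1)$ at $0$. So, for some real $\lambda$,
$$q=-\sqrt{r_0}\,x(1+\beta x)+\lambda x^3 .$$
Let $\Gamma$ run from $e_2$ to $e_3$, passing above $0$ on a semicircle of radius $c\ell$. Differentiating $U_+=U_-$ gives $\operatorname{Re}\int_\Gamma q\,dx/(x^3\sigma)=0$.

While the curve is $\frac12$-regular, $|x|\asymp\ell$ on $\Gamma$. Moreover $\int_\Gamma dx/\sigma=-\mathcal B$ and $\int_\Gamma|dx/\sigma|\lesssim\mathcal B$. Hence $|\lambda|\lesssim L/\ell^2$, and (5.1) applies with $\eta\lesssim b/\ell$. The marked points move at speed $\lesssim d/(\ell M)$, so the curve stays $\frac12$-regular for $|t|\le c\ell M$. ∎

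### 6.2. Proof of Corollary 3

On equilibrium curves, (2.3) gives $\partial_t\mathcal F=-W_0(0)$ and $z\partial_z\mathcal F=z^2W_0'(0)$. Comparing Laurent coefficients in $y^2=(V'-2W_0)^2$ yields
$$[x^{-3}]\,y^2=-4z^2\partial_t\mathcal F,\qquad [x^{-2}]\,y^2=-2z^2+4(z\partial_z+t\partial_t)\mathcal F.\tag{6.2}$$
For the curve (6.1), $[x^{-2}]\,y^2=\chi^2\rho^2(\rho^2-3)$. Also $d\log z=\frac{3+\rho^2}{2\rho(1-\rho^2)}d\rho$. Hence
$$d\Big(\mathcal F-\frac{z^2}4\Big)=\frac{N^2}4\,\frac{\rho^4-9}{(1-\rho^2)^3}\,d(\rho^2).$$
As $z\to0$, the density converges boundedly to the semicircle density, and $z^2\int x^{-2}d\mu=-z\partial_z\mathcal F\to0$. So $\mathcal F\to\mathcal F_0$, and
$$\mathcal F(z,0)-\mathcal F_0=\frac{z^2}4-\frac{N^2}4\log(1-\rho^2)-\frac{N^2\rho^2(5-3\rho^2)}{2(1-\rho^2)^2}.\tag{6.3}$$

Direct computation gives
$$\prod_{i<j}|e_i-e_j|=16\rho(1-\rho^2)\chi^3,\qquad \prod_i\Big|\frac{h(e_i)}{e_i^3}\Big|=\Big(\frac{3+\rho^2}{\rho\chi}\Big)^2.$$
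Let $K,K'$ and $\mathsf q$ be the complete elliptic integrals and the nome for the modulus $e_3/e_4$. Then $\mathcal B=2K/e_4$, $\mathcal A=K'/e_4$ and $n_+=N/2$. So $\Theta=\theta_3(\mathsf q^{1/2})$ for even $N$ and $\Theta=\theta_4(\mathsf q^{1/2})$ for odd $N$.

Landen's identity gives $\Theta^2=\theta_3(\mathsf q)^2+(-1)^N\theta_2(\mathsf q)^2$. Therefore
$$\pi\Theta^2/\mathcal B=e_4+(-1)^Ne_3=\sqrt{2\chi\,(1+(-1)^N\rho)}.$$
Substituting these values into (1.2) proves the corollary. ∎

### 6.3. Proof of Theorem 1

Write $h(au)=a^2H(u)$ and $R(au)=-4Na^2Q(u)$. By (2.1),
$$H=u^2+H_1u+H_0,\qquad Q=-\tfrac\varepsilon4u^4+\tfrac\varepsilon2H_1u^3+\big(1+\tfrac\varepsilon4(2H_0-3H_1^2)\big)u^2+Q_1u+Q_0 .$$
We impose four real equations on $(H_0,H_1,Q_0,Q_1)$:
$$H\sqrt{-Q}=2-3vu+O(u^3),\qquad \oint_{|u|=10}H\sqrt Q\,\frac{du}{u^3}=0.\tag{6.4}$$
The first condition says that $W_0$ is regular at $0$. When $\pm10a\in J_\pm$, the second says that $U_+=U_-$. Indeed, $U_+-U_-=-\operatorname{Re}\int y\,dx$ along the upper semicircle from $-10a$ to $10a$.

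At $\varepsilon=0$ a solution is
$$H=u^2-vu+2,\qquad Q=u^2+2vu-1.$$
The zeros $u_\pm=-v\pm\sqrt{1+v^2}$ of $Q$ have modulus less than $6$. The zeros of $H$ are nonreal exactly when $v^2<8$.

This solution is nondegenerate. For a vector in the kernel of the linearization, $\dot HQ+\frac12H\dot Q$ has degree at most three and is $O(u^3)$, so it equals $\lambda u^3$. The integral condition forces $\lambda=0$. Since $H$ and $Q$ are coprime, $\dot H=\dot Q=0$.

The implicit function theorem gives a solution of (6.4) that is analytic in $(v,\varepsilon)$ for $|v|\le v_0$ and small $\varepsilon$. For $\varepsilon>0$, up to factors $1+O(\sqrt\varepsilon)$,
$$e_1=-2\sqrt N,\qquad e_2=au_-,\qquad e_3=au_+,\qquad e_4=2\sqrt N,\qquad \ell=\sqrt2\,a.$$
So this is a $\delta(v_0)$-regular equilibrium curve with $M\asymp s$, and Theorem 2(a) applies.

**The prefactor.** We use $u_+u_-=-1$ and, at $\varepsilon=0$, $H(u_+)H(u_-)=9(1+v^2)$. Up to factors $1+O(\sqrt\varepsilon)$,
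$$\mathcal B=\frac\pi{2\sqrt N},\qquad \prod_{i<j}|e_i-e_j|=2^7N^{5/2}a\sqrt{1+v^2},\qquad \prod_i\Big|\frac{h(e_i)}{e_i^3}\Big|=\frac{9(1+v^2)}{4s^2}.$$
Also $e^{-\pi\mathcal A/\mathcal B}\sim(1-\mathsf m)/16=O(\sqrt\varepsilon)$, so $\Theta=1+O(\sqrt\varepsilon)$. Since $\sqrt\varepsilon=s/N$, formula (1.2) gives the stated prefactor and error.

**The exponent.** Define $f$ by $\mathcal F-\mathcal F_0=z^2/4+s^2f$. Since $\varepsilon=\rho^2(1-\rho^2)^{-4/3}$, formula (6.3) shows that $f(0,\varepsilon)$ is analytic and equals $-\frac94-\frac38\varepsilon+O(\varepsilon^2)$.

We have $y^2=-4NH^2Q/u^6$, where
$$H^2Q=-\tfrac\varepsilon4u^8+u^6+p_5u^5+p_4u^4+p_3u^3-(2-3vu)^2.$$
By (6.2), $\partial_vf=\frac32p_3$, so $f$ is analytic. It is even in $v$ by the symmetry $x\mapsto-x$. At $\varepsilon=0$, expansion gives $p_3=6v+2v^3$.

The derivative $\partial_\varepsilon(H^2Q)$ at $\varepsilon=0$ is divisible by $u^3H$. Its leading term is $-u^8/4$, and it has no $u^7$ or $u^6$ term. Hence, for some $\lambda$, it equals
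$$-\tfrac14u^3H\cdot\big(u^3+vu^2+(v^2-2)u+\lambda\big).$$
Differentiating the integral in (6.4) shows that the cubic factor integrates to zero against $du/\sqrt Q$. For $j=0,1,2,3$,
$$\frac1{2\pi i}\oint\frac{u^j\,du}{\sqrt Q}=1,\quad -v,\quad \frac{3v^2+1}2,\quad -\frac{5v^3+3v}2.$$
So $\lambda=2v^3-v$, and
$$p_3=6v+2v^3+\big(\tfrac v2-v^3\big)\varepsilon+O(\varepsilon^2).$$
Integrating $\partial_vf=\frac32p_3$ gives the stated expansion of $f$. ∎

## 7. Proof of Corollary 4

Let $X=\sum1/x_j$, and let $\mathbb E^{(t)}$ denote expectation in the ensemble with potential $V$. For fixed real $\lambda$, Theorem 1 gives
$$\mathbb E^{(t)}e^{\lambda aX}=\frac{E_N(z,t+\lambda a)}{E_N(z,t)}=\exp\Big(\frac{\lambda s}6\,\partial_vf+\frac{\lambda^2(1+v^2)}8+o(1)\Big).\tag{7.1}$$

At $t=0$, this implies that all moments of $aX$ converge to those of a centred Gaussian of variance $\frac14$. Since $E_{N,2m}(z)=E_N(z,0)\,\mathbb E^{(0)}X^{2m}/(2m)!$, part (a) follows.

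For (b), note that $v\,\partial_vf=v^2(9+3v^2+O(\varepsilon))$ is increasing in $v>0$, and that $v^2(9+3v^2)=264$ at $v=\sqrt8$. So $v$ is well defined and bounded away from $\sqrt8$.

Pass to a subsequence along which $v$ converges. By (7.1), under $\mathbb E^{(t)}$ the variable $(tX-2m)/\sqrt{2m}$ converges in law to a centred Gaussian of variance $\varsigma=\lim 3(1+v^2)/(3+v^2)$.

The law of $X$ at $t=0$ is symmetric, so
$$E_{N,2m}(z)=\frac{2E_N(z,t)}{t^{2m}}\,\mathbb E^{(t)}g_m(tX),\qquad g_m(u)=\mathbf 1_{u>0}\,\frac{u^{2m}e^{-u}}{(2m)!}.$$
By Stirling's formula and unimodality, $\sqrt{4\pi m}\,g_m(2m+\sqrt{2m}\,\xi)\to e^{-\xi^2/2}$ uniformly on $\mathbb R$. Hence $\mathbb E^{(t)}g_m(tX)\sim(4\pi m(1+\varsigma))^{-1/2}$, which proves (b). ∎
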